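# Irreducible Quantum Gravity Fluctuations of the Schwarzschild Mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mass of a Schwarzschild black hole in $N\ge4$ dimensions can be read from the geometry of a shell $a\le r\le R$ in many ways, which agree classically but have different quantum fluctuations. We quantize all graviton modes in the Boulware vacuum and minimize the fluctuation over every such definition. At leading order in Newton's constant, matching upper and lower bounds give the large-$R$ behavior of the minimum, $\Delta M\propto r_s^{N/2+1}R^{-N/2-2}\ln^{(N+5)/2}(R/r_s)$. The coefficient is found in closed form. It is independent of $a$ and is fixed by the absorption probability of low-frequency quadrupole gravitons.

PACS numbers: 04.60.-m, 04.70.Dy, 04.62.+v

## 1 Introduction

In general relativity the mass of a Schwarzschild black hole can be read off the metric at any distance from the horizon. By the Birkhoff theorem every reading equals the ADM mass. In quantum gravity the metric fluctuates, and a reading made within a finite radius $R$ need not be sharp.

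Cavaglià and Ungarelli [1] estimated this effect in a sigma model description of spherically symmetric gravity. They found
$$
\Delta M\lesssim m_{pl}\,(l_{pl}/R)^{N/2},\tag{1}
$$
with an undetermined coefficient and no lower bound. Once the constraints of the spherical theory are solved, however, the mass is a single position-independent observable [2,3]. One must therefore look at the nonspherical modes.

Later work has dealt with particular mass operators. Bousso, Chandrasekaran, Halpern and Wall [4] computed the variance of the time-smeared energy of a scalar field in a flat-space ball. For a smearing time of order $R$ their formula gives $\Delta M\sim1/R$. Chen, Penington, Satishchandran and Tabor [5] constructed a smeared finite-radius Bondi mass, gravitons included, as a densely defined operator. (Fluctuations of the position of the horizon, a different observable, are computed in Ref. [6].) The variance of any such operator depends on the chosen definition of quasi-local mass.

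Here we determine the part of the fluctuation that no definition can remove. Let $\Delta M$ be the smallest root mean square fluctuation of $\mathcal M-M_{ADM}$ among all mass functions $\mathcal M$ built from the geometry of the shell $a\le r\le R$, with $a$ larger than the Schwarzschild radius $r_s$. In four dimensions we obtain
$$
\Delta M\simeq\frac{72}{\sqrt5\,\pi^5}\;\frac{r_s^3}{R^4}\left(\ln\frac R{r_s}\right)^{9/2}.\tag{2}
$$
In $N$ dimensions the result is
$$
(\Delta M)^2\simeq\frac{\mathcal A_N}{4\pi^2(N+4)(N+5)}\left(\frac{N+2}{\pi}\right)^{N+4}\frac{r_s^{N+2}}{R^{N+4}}\left(\ln\frac R{r_s}\right)^{N+5},\tag{3}
$$
where $\mathcal A_N$ is the absorption coefficient given in Eq. (15). (We set $\hbar=c=1$. In Eqs. (2) and (3), $\simeq$ means that the ratio of the two sides tends to one as $R\to\infty$ at fixed $a$ and $r_s$.) To our knowledge neither the power of $R$ nor the coefficient was known.

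Two assumptions enter Eq. (3). Firstly, we keep the leading order in $l_{pl}$ at fixed $r_s$, $a$ and $R$, and only then let $R$ grow. Secondly, the gravitons are in their ground state, the Boulware vacuum [7], so Hawking radiation is absent. We do not truncate the partial waves or assume a weak field at the inner edge of the shell.

The derivation uses the fact that two mass functions differ by an operator localized in the shell. The same freedom is familiar for local symmetry generators with a buffer zone [8], and the minimization is of the type used for the quantum Fisher information in Ref. [9]. We construct a mass function that approaches Eq. (3). We then construct an operator outside the shell whose uncertainty relation with an arbitrary mass function gives the same value as a lower bound.

Section 2 characterizes the mass functions at second order. Section 3 collects the low-frequency scattering data, and Section 4 derives the two bounds. Section 5 compares the result with Eq. (1). The longer estimates are in the appendix.

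## 2 Classical theory

The background metric is $ds^2=-f\,dt^2+f^{-1}dr^2+r^2d\Omega_{N-2}^2$, with $f=1-r^{3-N}$ in units $r_s=1$. We choose the tortoise coordinate, $dx=dr/f$, so that the shell is $0\le x\le L$. Then $L/R\to1$ for large $R$.

We write the perturbed metric as $g^{(0)}+g^{(1)}+g^{(2)}+\dots$ The black hole is at rest and has no spin, so $g^{(1)}$ contains only scalar, vector and tensor harmonics with $l\ge2$. Each real harmonic, or *wave*, is described by a gauge invariant master field $\psi$ [10] with action [11]
$$
S=\frac12\int dt\,dx\,(\dot\psi^2-\psi'^2-V\psi^2).\tag{4}
$$
The reduction to Eq. (4) is local in $(t,x)$. In the Regge–Wheeler gauge $g^{(1)}$ and $\psi$ are differential expressions in each other.

We need the following properties of the potentials of Ref. [10]. They decay exponentially as $x\to-\infty$, and for $x\to+\infty$
$$
V=\frac{h(h-1)}{x^2}+O\!\left(\frac{\ln x}{x^3}\right),\qquad h=l+\frac N2-1 .\tag{5}
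$$
The operator $D=-\partial_x^2+V$ satisfies
$$
\langle u,Du\rangle\ge\int f\,r^{1-N}|u|^2dx,\qquad |V|\le Cl^2,\qquad V\ge\frac{l^2f}{2r^2}\ \ \text{for large } l ,\tag{6}
$$
with $C$ independent of $l$. The first inequality follows from Eqs. (2.10), (2.22) and (2.34) of the stability paper in Ref. [10]. There are $O(l^{N-3})$ waves for each $l$. For $l=2$ the numbers of scalar, vector and tensor waves are
$$
d_S=\frac{(N-2)(N+1)}2,\qquad d_V=\frac{(N^2-1)(N-3)}3,\qquad d_T=\frac{N(N^2-1)(N-4)}{12}.\tag{7}
$$

By a *mass function* we mean a smooth, rotation invariant and gauge invariant functional $\mathcal M$ of the vacuum metric in the domain of dependence of the shell at $t=0$, which equals the mass parameter on Schwarzschild metrics. Points may be labelled by a local gauge condition such as the Regge–Wheeler one. The functional need not be an integral over a single sphere.

One mass function is supplied by the second-order Einstein equations. These imply [12]
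$$
\tfrac12\,\boldsymbol\omega(g^{(1)},\partial_tg^{(1)})=d\left[\mathbf q(g^{(2)})+\mathbf q_2(g^{(1)},g^{(1)})\right],\tag{8}
$$
where $\boldsymbol\omega$ is the symplectic current, $\mathbf q$ is the linearized mass form and $\mathbf q_2$ is local and quadratic. After integration over angles, the left side differs by a local exact term from the sum over waves of
$$T=\tfrac12(\dot\psi^2+\psi'^2+V\psi^2).$$
Integrating Eq. (8) from a sphere $(t,x)$ to infinity, we find that $M_{ADM}-\sum\int_x^\infty T\,dx'$ is determined by the metric near that sphere. Expressions of this kind appear in Ref. [5], and for the Hawking mass in Ref. [13].

We place the sphere at $x=L/2$ and average in time with a weight $w(t)$ of unit integral, supported in $|t|\le L/8$. This gives the mass function $M_{ADM}-Q$, where
$$
Q=\sum_{\rm waves}\int dt\,w(t)\int_{L/2}^\infty dx\;T .\tag{9}
$$

Now let $\mathcal M$ be any other mass function. By rotation invariance its first variation depends only on the $l=0$ part of a linearized solution. By the Birkhoff theorem this part is a change of mass, up to gauge. Hence all mass functions have the same first variation.

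Two solutions $g^{(2)}$ with the same $g^{(1)}$ in the shell differ there by a linearized solution. The difference of two mass functions is therefore, at second order, a quadratic functional of $g^{(1)}$ in the shell. Thus
$$
M_{ADM}-\mathcal M=Q+A ,\tag{10}
$$
where $A$ is a real, rotation invariant quadratic form in the Cauchy data of the master fields on $0\le x\le L$. Conversely, every such $A$ defines a mass function to this order.

## 3 Low-frequency expansion

Fix one wave. Let $j_\pm(x,\omega)$ be the solutions of $Dj=\omega^2j$ that behave as $e^{\pm i\omega x}$ for $x\to\pm\infty$. The absorption probability is $\mathcal T=4\omega^2/|W(j_+,j_-)|^2$, where $W$ is the Wronskian. The $\delta$-normalized modes incident from the horizon and from infinity are, up to phases, $(\mathcal T/2\pi)^{1/2}j_+$ and $(\mathcal T/2\pi)^{1/2}j_-$. We call the first one $u_\omega$.

We also need the real $\delta$-normalized eigenfunctions $\varphi_\omega$ of $D$ on the half line $x>0$, with $\varphi_\omega(0)=0$ and $\varphi'_\omega(0)>0$. They are complete, since Eq. (6) excludes bound states. This Dirichlet problem is only a choice of basis, and no wall is inserted in the spacetime.

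Define $\sigma=\varphi'_\omega(0)/\sqrt{2\omega}$ and $\gamma=u_\omega(0)/\sqrt{2\omega}$, and let $\rho(\omega)$ be the vacuum spectral density of $\psi(0)$. Then
$$
\sigma^2=\frac{\omega}{\pi|j_+(0)|^2},\qquad|\gamma|^2=\frac{\mathcal T|j_+(0)|^2}{4\pi\omega},\qquad\rho=|\gamma|^2+\frac{\mathcal T|j_-(0)|^2}{4\pi\omega}.\tag{11}
$$

Let $\psi_\pm$ be the static solutions with $\psi_-\to1$ at the horizon and $\psi_+\simeq x^{1-h}$ at infinity, and define $\alpha$ by $\psi_-\simeq\alpha x^h$ at infinity. The remainder in Eq. (5) has a finite first moment. The Volterra equations for $j_\pm$ then give [14], as $\omega\to0$ at fixed $x$,
$$
j_-\to\psi_-,\qquad(\omega/2)^{h-1}j_+\to\pi^{-1/2}\,\Gamma(h-\tfrac12)\,\psi_+ ,
$$
up to a constant phase. The Wronskian of $\psi_\pm$ has modulus $(2h-1)|\alpha|$, so that
$$
\mathcal T\simeq\mathcal A\,\omega^{2h},\qquad\mathcal A=\frac{4\pi}{4^h\,\Gamma(h+\frac12)^2\,\alpha^2}.\tag{12}
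$$

We have $\psi_+(0)\ne0$, because otherwise the restriction of $\psi_+$ to $x>0$ would violate Eq. (6). Hence
$$
\sigma\simeq\sigma_0\,\omega^{h-1/2},\qquad|\gamma|^2\simeq\rho\simeq\rho_0\,\omega,\qquad\sigma_0^2\rho_0=\frac{\mathcal A}{4\pi^2}.\tag{13}
$$
The constants $\sigma_0$ and $\rho_0$ depend on $a$, but the product $\sigma_0^2\rho_0$ does not. At high frequency $\sigma^2\simeq\omega/\pi$ and $\rho\simeq1/(2\pi\omega)$. In particular, $\sigma\le C\omega^{h-1/2}$ and $\rho\le C\omega/(1+\omega^2)$ for all $\omega>0$.

The appendix shows that $\alpha\neq0$ for every wave. For $l=2$, with $\beta=1/(N-3)$, it gives
$$
\alpha_T=\frac{\Gamma(1+4\beta)}{\Gamma(1+2\beta)^2},\qquad\alpha_V=\frac{\Gamma(1+4\beta)}{\Gamma(\beta)\Gamma(2+3\beta)},\qquad\alpha_S=\frac{2\,\alpha_T}{N(N-1)}.\tag{14}
$$
The sum of $\mathcal A$ over the quadrupole waves is
$$
\mathcal A_N=\frac{\pi}{2^N\,\Gamma\!\left(\frac{N+3}2\right)^2}\left(\frac{d_S}{\alpha_S^2}+\frac{d_V}{\alpha_V^2}+\frac{d_T}{\alpha_T^2}\right).\tag{15}
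$$
For $N=4$ there are ten waves, each with $\alpha=1$ and $\mathcal A=4/225$, in agreement with Page [15]. Thus $\mathcal A_4=8/45$.

## 4 Perturbative quantization

We quantize Eq. (4) with Hamiltonian $H$ and ground state $\Omega$. Newton's constant does not appear in Eq. (10), and the omitted terms carry positive powers of $l_{pl}$. Operator ordering affects only the mean value, so we normal order. The quantity to be computed is
$$
\Delta M=\inf_A\|(Q+A)\Omega\|.\tag{16}
$$

For one-particle vectors we write $u\vee v=a^\dagger(u)a^\dagger(v)\Omega$. Then $\|u\vee v\|\le\sqrt2\,\|u\|\|v\|$, and ${:}XY{:}\,\Omega=X\Omega\vee Y\Omega$ for linear fields $X$ and $Y$. Unless a sum over waves is shown, we work with one wave and $o(1)$ refers to $L\to\infty$.

We first describe the vacuum in the Dirichlet basis. The Cauchy data on $x>0$ are equivalent to the canonical operators
$$
b_\omega=\frac1{\sqrt{2\omega}}\int_0^\infty dx\,\varphi_\omega\,(\omega\psi+i\dot\psi).\tag{17}
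$$
The field equation and two integrations by parts give $[H,b_\omega]=-\omega b_\omega+\sigma\psi(0)$. Applying this to $\Omega$ we obtain
$$
b_\omega\Omega=\sigma(\omega)\,\eta_\omega,\qquad\eta_\omega=(H+\omega)^{-1}\psi(0)\Omega ,\tag{18}
$$
which is an instance of the pull-through formula [16]. The bound on $\rho$ yields
$$
\begin{gathered}
\langle\eta_\omega,\eta_{\omega'}\rangle=\int_0^\infty\frac{\rho(E)\,dE}{(E+\omega)(E+\omega')},\\
\|\eta_\omega\|^2\le C(1+|\ln\omega|),\qquad\|\eta_\omega-\eta_{\omega'}\|^2\le C\big(1+|\ln(\omega/\omega')|\big).
\end{gathered}\tag{19}
$$
The adjoint commutator gives $(H-\omega)b_\omega^\dagger\Omega=-\sigma\psi(0)\Omega$. Since $[b_\omega,\psi(0)]=0$, it follows that
$$
\langle b_\omega^\dagger\Omega,\eta_{\omega'}\rangle=\frac{\sigma(\omega)}{\omega+\omega'}\int_0^\infty\rho(E)\left(\frac1{E+\omega}+\frac1{E+\omega'}\right)dE\le C\,\frac{\sigma(\omega)}\omega .\tag{20}
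$$
Finally, $[b_\omega,b^\dagger_{\omega'}]=\delta(\omega-\omega')$ and Eq. (18) imply, for functions $c_\pm(\omega)$ and one-particle vectors $\zeta_\omega$,
$$
\begin{aligned}
\Big\|\int(c_+b_\omega^\dagger+c_-b_\omega)\Omega\,d\omega\Big\|&\le\|c_+\|_{L^2}+\int(|c_+|+|c_-|)\,\sigma\|\eta_\omega\|\,d\omega,\\
\Big\|\int b_\omega^\dagger\Omega\vee\zeta_\omega\,d\omega\Big\|^2&\le2\int\|\zeta_\omega\|^2d\omega+2\Big(\int\sigma\|\eta_\omega\|\|\zeta_\omega\|\,d\omega\Big)^2.
\end{aligned}\tag{21}
$$

The relevant frequency scale is $\varepsilon=2\ln L/(\pi L)$. For real $F\in L^2(0,\infty)$ of bounded support and $0<\tau\le1$, set
$$
e_F=\varepsilon^{-1/2}\int F(\omega/\varepsilon)\,b_\omega^\dagger\Omega\,d\omega,\qquad W_\tau=\frac{\eta_{L^{-\tau}}}{\sqrt{\rho_0\ln L}}.\tag{22}
$$
Equations (13) and (18)–(20) give $\langle e_F,e_{F'}\rangle\to\int FF'$, $\langle W_\tau,W_{\tau'}\rangle\to\min(\tau,\tau')$ and $\langle e_F,W_\tau\rangle\to0$. Therefore
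$$
\langle e_F\vee W_\tau,\;e_{F'}\vee W_{\tau'}\rangle\to\min(\tau,\tau')\int FF'\,d\lambda .\tag{23}
$$
We may thus represent $e_F\vee W_\tau$ by the function $F(\lambda)\,\theta(\tau-\mu)$ in $L^2(d\lambda\,d\mu)$ on the strip $\lambda>0$, $0<\mu<1$. Such a state contains one graviton of frequency $\lambda\varepsilon$ outside the potential barrier and one of frequency $L^{-\mu}$ on the horizon side.

The first step of the minimization is to subtract the energy of the long-wavelength gravitons in the shell. Let $k$ be the smallest even integer above $8N\ln L$, and let $E_0=8ek/L$. With the convention $\hat w(\omega)=\int e^{i\omega t}w\,dt$, we choose
$$
\hat w(\omega)=\left[\frac{\sin(\omega L/8k)}{\omega L/8k}\right]^k,\qquad\hat\chi(\omega)=\frac{\int_{-2E_0}^{2E_0}\hat w(\omega-E)\,dE}{\int\hat w(E)\,dE}.\tag{24}
$$
Both $w$ and $\chi$ are supported in $|t|\le L/8$. The filter $\hat\chi$ lies between 0 and 1, and at $\omega=\lambda\varepsilon$ it tends to $\theta(\lambda_*-\lambda)$ with $\lambda_*=64\pi eN$.

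Let $\psi_D$ be the Dirichlet evolution of the data on $x>0$. Let $Q'$ be the energy of $\psi_D$ in $0\le x\le L/2$, averaged with $w$. Since $\psi_D=\psi$ for $x>|t|$, we have
$$Q+Q'=H_D\equiv\int\omega\,b_\omega^\dagger b_\omega\,d\omega .$$
Let $\mathcal F$ denote the replacement of each $\psi_D$ by its time convolution with $\chi$, that is, $b_\omega\to\hat\chi(\omega)b_\omega$. By causality $\mathcal FQ'$ depends only on data in $0\le x\le3L/4$.

We take $A_1=\mathcal FQ'$ for the waves with $l\le L^4$. For the remaining waves we set $\hat\chi=0$, so that $A_1=0$. In each wave
$$
(Q+A_1)\Omega=\xi'+\xi'',\qquad\xi'=\int\omega\hat\chi^2\sigma\;b_\omega^\dagger\Omega\vee\eta_\omega\,d\omega,\qquad\xi''=(Q-\mathcal FQ)\Omega .\tag{25}
$$

For $\omega=\lambda\varepsilon$, Eq. (19) gives $\eta_\omega/\sqrt{\rho_0\ln L}=W_1+o(1)$. Dominated convergence and the second line of Eq. (21) then yield
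$$
\xi'=Z\,[\,e_{F_*}\vee W_1+o(1)\,],\qquad F_*=\lambda^{h+1/2}\theta(\lambda_*-\lambda),\qquad Z^2=\frac{\mathcal A}{4\pi^2}\,\varepsilon^{2h+2}\ln L .\tag{26}
$$
For $l=2$ we have $Z^2=L^{-N-4+o(1)}$. The appendix shows that everything else is smaller:
$$
\sum_{l\ge3}\|\xi'\|^2+\sum_{l\ge2}\|\xi''\|^2=O(L^{-N-5}).\tag{27}
$$
From now on $l=2$, and $2h=N+2$.

It remains to decide which part of Eq. (26) can be cancelled by a shell operator. Let $F\in C_0^\infty(\lambda_1,\lambda_2)$ be real, with $\lambda_1>0$, and let $0<\tau<1$. In the appendix we construct complex linear fields $X_F$ and $Y_\tau$, localized in the shell, such that
$$
X_F\Omega=e_F+o(1),\qquad\|X_F^\dagger\Omega\|\le L^{-\min(\lambda_1,h)+o(1)},\tag{28}
$$
$$
Y_\tau\Omega=W_\tau+o(1),\qquad\|Y_\tau^\dagger\Omega\|\le L^{h\tau+o(1)}.\tag{29}
$$
We also construct a field $\tilde X_F$ localized in $x\ge L$, provided $\lambda_2<h$, and a field $\tilde Y_\tau$ localized in $x\le0$, such that
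$$
\tilde X_F\Omega=e_F+o(1),\qquad\|\tilde X_F^\dagger\Omega\|\le L^{\lambda_2+o(1)},\tag{30}
$$
$$
\tilde Y_\tau\Omega=W_1-W_\tau+o(1),\qquad\|\tilde Y_\tau^\dagger\Omega\|\le L^{-h\tau+o(1)}.\tag{31}
$$

Multiplying the norms of the adjoints, we find
$$
\begin{aligned}
({:}X_FY_\tau{:}+{\rm h.c.})\,\Omega&=e_F\vee W_\tau+o(1)&&\text{if }h\tau<\lambda_1,\\
(i\,{:}\tilde X_F\tilde Y_\tau{:}+{\rm h.c.})\,\Omega&=i\,e_F\vee(W_1-W_\tau)+o(1)&&\text{if }h\tau>\lambda_2 .
\end{aligned}\tag{32}
$$
The line $\lambda=h\mu$ therefore divides the strip in two. Hermitian operators in the shell act on the part $\lambda>h\mu$. Hermitian operators outside the shell act on the triangle $\lambda<h\mu$, where the squared norm of $F_*$ is
$$
I=\int_0^h\lambda^{2h+1}\left(1-\frac\lambda h\right)d\lambda=\frac{h^{2h+2}}{(2h+2)(2h+3)}.\tag{33}
$$

To obtain the upper bound, fix $\delta>0$. Choose finitely many real smooth $F_j$ with disjoint compact supports in $(0,\lambda_*)$, such that $\|F_*-\sum F_j\|_{L^2}<\delta$. We require each support to lie in an open interval of length less than $\delta$ that does not contain $h$. Choose $0<\tau_j<1$ so that $0<\min(\lambda,h)-h\tau_j<2\delta$ on the support of $F_j$, and put
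$$
A=A_1-\sum_{l=2}Z\sum_j({:}X_{F_j}Y_{\tau_j}{:}+{\rm h.c.}).
$$
The same construction is used for all members of a multiplet, so $A$ is rotation invariant.

By Eqs. (26) and (32), the quadrupole components of $(Q+A)\Omega$ are represented by $Z$ times the restriction of $F_*$ to the triangle, up to an error that vanishes with $\delta$. We use Eqs. (23) and (27), let $L\to\infty$, and then let $\delta\to0$. This gives
$$
(\Delta M)^2\le(I+o(1))\sum_{l=2}Z^2 .\tag{34}
$$

For the lower bound, keep only the $F_j$ supported below $h$. Choose $\tau'_j<1$ so that $0<h\tau_j'-\lambda<2\delta$ on the support of $F_j$, and define
$$
B=\sum_{l=2}Z\sum_j(i\,{:}\tilde X_{F_j}\tilde Y_{\tau'_j}{:}+{\rm h.c.}).
$$
This Hermitian operator is localized outside the shell. For any admissible $A$ it commutes with $A-A_1$, and so ${\rm Im}\langle B\Omega,(A-A_1)\Omega\rangle=0$. The Schwarz inequality gives
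$$
\|(Q+A)\Omega\|\ge\frac{|{\rm Im}\langle B\Omega,(Q+A_1)\Omega\rangle|}{\|B\Omega\|},\tag{35}
$$
and the right side is independent of $A$.

By Eq. (32), each component of $B\Omega$ is represented by $iZ$ times the restriction of $F_*$ to the triangle. The numerator of Eq. (35) and $\|B\Omega\|^2$ are therefore both equal to $I\sum Z^2$, with relative errors that vanish as $L\to\infty$ and then $\delta\to0$. Hence Eq. (34) is an equality:
$$
(\Delta M)^2\simeq\frac{\mathcal A_N}{4\pi^2}\;\frac{(h\varepsilon)^{2h+2}\,\ln L}{(2h+2)(2h+3)}.\tag{36}
$$
Substituting $2h=N+2$ and $L\simeq R$, and restoring $r_s$, we obtain Eq. (3). For $N=4$ the coefficient is $5184/(5\pi^{10})$, which gives Eq. (2).

## 5 Conclusion

Equation (3) is the exact asymptotic limit on the sharpness of the Schwarzschild mass within a finite radius, at leading order and in the graviton ground state. No mass function of the shell does better, and the ones constructed in Section 4 come arbitrarily close. The fluctuation is due to graviton pairs entangled across the potential barrier. This is why it is governed by the absorption probability and does not depend on the inner radius.

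The comparison with Eq. (1) has two aspects. The estimate of Ref. [1] refers to one field of the spherically reduced model, while Eq. (3) is a minimum over all mass functions of the unreduced theory. As a function of distance, the minimum falls off faster than Eq. (1), by two powers of $R$ up to logarithms. On the other hand, it is not suppressed by the Planck length.

The second point holds at any distance. Since $\Delta M$ cannot increase with $R$, Eq. (3) shows that it is nonzero for every shell. At fixed $a/r_s$ and $R/r_s$ it is therefore bounded below by a multiple of $1/r_s\sim m_{pl}(m_{pl}/M_{ADM})^{1/(N-3)}$. The right side of Eq. (1) vanishes with $l_{pl}$, so that estimate does not extend to the unreduced theory of large black holes.

We have not estimated higher orders in $l_{pl}$, nor the rate at which the limit in Eq. (3) is approached. The result also does not cover observations lasting long enough to leave the domain of dependence of the shell, or states containing Hawking radiation.

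## Appendix

### Static solutions

Set $n=N-2$ and $\hat l=l/(n-1)$. The tensor ($j=0$) and vector ($j=2$) potentials are
$$V=\frac f{r^2}\left[h(h-1)+\frac{n^2}4(1-j^2)\,r^{1-n}\right].$$
With $\hat\jmath=jn/[2(n-1)]$, the static equation is hypergeometric and
$$
\psi_-=r^h\,{}_2F_1(-\hat l-\hat\jmath,\,-\hat l+\hat\jmath;\,1;\,f),\qquad\alpha=\frac{\Gamma(1+2\hat l)}{\Gamma(1+\hat l+\hat\jmath)\,\Gamma(1+\hat l-\hat\jmath)}.
$$
The corresponding absorption probabilities were obtained in Ref. [17].

For scalar waves let $U=r^{n-1}$, $m=(l-1)(l+n)$, $c=n(n+1)/2$, $\Lambda=\hat l(\hat l+1)$ and $p=U(U-1)$. The substitution $\psi=r^{1-n/2}v/(m+c/U)$ turns the static equation of Ref. [10] into
$$
(mU+c)\,(p\,v_U)_U-2mp\,v_U=\Lambda\,(mU-c+n+1)\,v .
$$
The Legendre function $P=P_{\hat l}(2U-1)$ satisfies $(pP_U)_U=\Lambda P$. Comparing the coefficients of $P$ and $pP_U$, one checks that
$$
v=[(m+2c)U-c]\,P-\frac{2n(m+c)}{(n-1)\Lambda}\,p\,P_U
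$$
is a solution. It has $\psi=1$ at the horizon. Since $P\simeq\alpha_TU^{\hat l}$ at infinity,
$$
\alpha_S=\frac{l(l-1)}{(l+n-1)(l+n)}\,\alpha_T .
$$
All three coefficients are positive for $l\ge2$, and for $l=2$ they reduce to Eq. (14).

### High frequencies and high multipoles

We prove Eq. (27). The constants here are independent of $l$ and $L$. From Eq. (24), and from $\int\hat w=2\pi w(0)\ge8\pi/L$, we have
$$
\begin{gathered}
\hat w(E)\le e^{-k}(E_0/E)^k\quad(E\ge E_0),\\
1-\hat\chi\le Ce^{-k}\quad(0\le\omega\le E_0),\qquad\hat\chi\le Ce^{-k}(3E_0/\omega)^{k-1}\quad(\omega\ge3E_0).
\end{gathered}\tag{37}
$$
The last two bounds refer to $l\le L^4$.

Consider $\xi''$, and let $x_0=L/2$. Energy conservation gives
$$Q\Omega=iH^{-1}\hat w(H)\,[\dot\psi(x_0)\Omega\vee\psi'(x_0)\Omega].$$
The fields in $\mathcal FQ$ are causally disconnected from $x=0$. Thus $\mathcal F$ multiplies this two-particle wave function by $\hat\chi(E)\hat\chi(E')$.

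Let $n_0(E)$ and $n_1(E)$ be the integrals over $0<\omega<E$ of $|u(x_0)|^2$ and $|u'(x_0)|^2/\omega^2$, respectively, summed over the two normalized modes $u$ of frequency $\omega$. Then
$$
\|\xi''\|^2\le\iint\hat w(E+E')^2\,[1-\hat\chi(E)\hat\chi(E')]^2\,dn_0(E)\,dn_1(E').\tag{38}
$$

The quantities $n_0$ and $n_1$ are the suprema of $|u(x_0)|^2/\|u\|^2$ and $|u'(x_0)|^2/\langle u,Du\rangle$ over functions $u$ with frequencies below $E$. On $|x-x_0|\le2$, Eq. (6) gives $\int|u|^2\le CL^{N-1}\langle u,Du\rangle$. We also have $u''=Vu-Du$ and $\|Du\|^2\le E^2\langle u,Du\rangle$. The Sobolev inequality on this interval gives
$$
n_0(E),\ n_1(E)\le C\,l^4L^{N-1}(1+E)^4 ,\tag{39}
$$
and the same bound holds at $x_0\pm1$.

For $l\le L^4$, Eqs. (37)–(39) yield $\|\xi''\|^2\le Cl^8L^{2N-2}e^{-2k}$. There are $O(L^{4N-8})$ such waves, so their sum is $O(L^{22-10N})$.

For $l>L^4$ we have $V\ge2l$ on $|x-x_0|\le1$. A mode with $\omega\le\sqrt l$ obeys $(|u|^2)''\ge2l|u|^2$ there. Hence $n_0(\sqrt l)$, regarded as a function of position, obeys the same inequality. By the maximum principle it is smaller than the bound (39) by a factor $1/\cosh\sqrt{2l}$. In the remaining region $E>\sqrt l$ we use $\hat w(E+E')\le(E+E')^{-k}$. Since $k\to\infty$, both contributions sum to less than any power of $1/L$.

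Now consider $\xi'$. Put $\nu=3N$. By Eq. (6) there is an $l_0$ such that, for $l\ge l_0$, $V\ge0$ everywhere and $V\ge(\nu^2+4)/(1+x)^2$ on $x\ge0$. The finitely many waves with $3\le l<l_0$ contribute $L^{-N-6+o(1)}$ by Eq. (26).

For $l\ge l_0$ let $s_\omega=\varphi_\omega/\varphi'_\omega(0)$, and take $\omega\le E$ and $0\le x\le1/E$. Sturm comparison gives
$$
s_\omega\ge\frac{(1+x)^\nu-(1+x)^{1-\nu}}{2\nu-1}\quad(E\le1),\qquad s_\omega\ge\frac x2\quad(E\ge1).
$$
In both cases $\int_0^{1/E}s_\omega\,dx\ge E^{-\nu-1}/C$. The Parseval identity for the characteristic function of $[0,1/E]$ then implies
$$
\int_0^E\omega\,\sigma^2\,d\omega\le CE^{2\nu+1}.
$$
Moreover,
$$\|\eta_\omega\|^2\le\frac1{4\omega}\int\frac{\rho\,dE}E=\frac{D^{-1}(0,0)}{8\omega}\le\frac C\omega ,$$
because $|u(0)|^2\le C\langle u,Du\rangle$ uniformly for $l\ge l_0$. Equations (21) and (37) now give $\|\xi'\|^2\le CE_0^{2\nu+1}$. The sum over $l_0\le l\le L^4$ is $L^{-2N-9+o(1)}$, and $\xi'=0$ for larger $l$. This proves Eq. (27).

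### Localized wave packets

We construct the fields in Eqs. (28)–(31) for a fixed wave. For a smooth function $y(t)$ supported in $[-L,L]$, the field
$$
\Phi[y]=\int y(t)\,\partial_x\psi_D(t,0)\,dt=\int\sigma\,[\hat y(\omega)b_\omega^\dagger+\hat y(-\omega)b_\omega]\,d\omega
$$
is localized in the shell by causality. If instead $y$ vanishes on $(-L,L)$, and $\hat y$ vanishes to sufficiently high order at $\omega=0$, set
$$
\tilde\Phi[y]=\int\sigma^{-1}[\hat y(\omega)b_\omega^\dagger-\hat y(-\omega)b_\omega]\,d\omega .
$$
The commutator $[\psi_D(t,x),\tilde\Phi[y]]$ solves the wave equation, vanishes at $x=0$, and has normal derivative $2\pi y(t)$ there. Uniqueness for the evolution in $x$ shows that it vanishes for $|t|+x<L$. Thus $\tilde\Phi[y]$ is localized in $x\ge L$.

*The fields $X_F$ and $\tilde X_F$.* We use the variable $s=\ln[(L+z)/(L-z)]$, which is the modular time of a double cone in flat space [18]. It maps the plane cut along real $|z|\ge L$ onto the strip $|{\rm Im}\,s|<\pi$. For $\Theta\in C_0^\infty(\lambda_1,\lambda_2)$ and an integer $q\ge h+2$, define
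$$
y(z)=\frac\varepsilon{2\pi}\,e^{-s^2}\cosh^{2q}(s/2)\int\Theta(\lambda)\,L^{-i\lambda s/\pi}\,d\lambda .
$$
Let $y_0$ be the restriction of $y$ to $(-L,L)$, and let $y_\pm$ be the boundary values $y(t\pm i0)$ on $|t|>L$. Extended by zero, all three are smooth, because of the factor $e^{-s^2}$. They have the following properties.

(i) $\hat y_0(\lambda\varepsilon)\to\Theta(\lambda)$ in Schwartz space. Indeed, $s\ln L/\pi\to\varepsilon t$ at fixed $\varepsilon t$, and $|s|\ln L/\pi\ge\varepsilon|t|$ on the whole interval.

(ii) The functions $\hat y_-(\lambda\varepsilon)$ and $\hat y_+(\lambda\varepsilon)$, and their first $2q-2$ derivatives in $\lambda$, are bounded by $L^{-\lambda_1+o(1)}$ and $L^{\lambda_2+o(1)}$, respectively, times any inverse power of $1+|\lambda|$. This holds because $|L^{-i\lambda s/\pi}|=L^{\pm\lambda}$ on the two sides of the cut, $\cosh^2(s/2)=(1-z^2/L^2)^{-1}$, and each time derivative costs at most $C\varepsilon e^{|s|}$.

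(iii) $\hat y_0+\hat y_-=0$ for $\omega<0$, and $\hat y_0+\hat y_+=0$ for $\omega>0$. This follows by closing the contour in the lower and upper half plane, respectively.

Take $X_F=\sigma_0^{-1}\varepsilon^{-h}\,\Phi[y_0]$ with $\Theta=\lambda^{1/2-h}F$. By (i) and Eq. (13), the coefficient of $b_\omega^\dagger$ is $\varepsilon^{-1/2}F(\omega/\varepsilon)+o(1)$ in $L^2$. By (ii) and (iii), the coefficient of $b_\omega$ has norm at most $L^{-\lambda_1+o(1)}$. For coefficients of this form the integral in the first line of Eq. (21) is smaller than these norm bounds by a factor $L^{-h+o(1)}$. Applying Eq. (21) to $X_F$ and its adjoint gives Eq. (28).

Take $\tilde X_F=\sigma_0\varepsilon^{h-1}\,\tilde\Phi[y_--y_+]$ with $\Theta=\lambda^{h-1/2}F$. By (iii), $\hat y_--\hat y_+$ equals $\hat y_0+\hat y_-$ for $\omega>0$ and $-(\hat y_0+\hat y_+)$ for $\omega<0$. Each of these vanishes on a half line, so Taylor's theorem and (i), (ii) supply a factor $|\lambda|^{2q-2}$ near the origin. This factor controls the singularity of $1/\sigma$.

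The coefficient of $b_\omega^\dagger$ is again $\varepsilon^{-1/2}F(\omega/\varepsilon)+o(1)$, and that of $b_\omega$ has norm at most $L^{\lambda_2+o(1)}$. The latter contributes at most $L^{\lambda_2-h+o(1)}$ to $\tilde X_F\Omega$, which tends to zero for $\lambda_2<h$. This gives Eq. (30).

*The field $Y_\tau$.* Let $\omega_1=L^{-\tau}$. Choose $v(t)$ so that $\hat v(-\omega)$ is a nonnegative smooth bump of fixed shape, supported in $\omega_1<\omega<2\omega_1$, with $\int\sigma^2\,\hat v(-\omega)\,d\omega=1$. Its height is of order $\omega_1^{-2h}$. Equations (18), (19) and (21) give
$$\Phi[v]\Omega=\eta_{\omega_1}+O(1),\qquad\|\Phi[v]^\dagger\Omega\|\le C\omega_1^{-h}.$$
Multiply $v$ by a smooth cutoff $\vartheta(t/L)$ that equals one near the origin and is supported in $|t|\le L$. Since $\omega_1L=L^{1-\tau}$, this changes both vectors by less than any power of $1/L$. Hence $Y_\tau=(\rho_0\ln L)^{-1/2}\,\Phi[\vartheta v]$ satisfies Eq. (29).

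*The field $\tilde Y_\tau$.* Choose $z_0\in C_0^\infty(1,2)$ with $\int z_0\,dE/E=1$ and $\int E^jz_0\,dE=0$ for $0\le j\le q$. Let $a_E^\dagger$ create the mode $u_E$, and define
$$
z(E)=\int_{1/L}^{\omega_1}z_0(E/\kappa)\,\frac{d\kappa}\kappa,\qquad J=\rho_0\int\frac{z(E)}{\gamma(E)}\,a_E^\dagger\,dE .
$$
The function $z$ is bounded, is supported in $[1/L,2\omega_1]$, and equals one on $[2/L,\omega_1]$.

The component of $\eta_\omega$ along $u_E$ is $\bar\gamma(E)/(E+\omega)$. Its components along the modes incident from infinity have bounded norm by Eqs. (11) and (12). Equation (13) therefore gives
$$
J\Omega=\eta_{1/L}-\eta_{\omega_1}+o(\sqrt{\ln L}),\qquad J^\dagger\Omega=0 .
$$

Since $u_E$ is proportional to $j_+$, Green's identity reads
$$\int_0^\infty\varphi_\omega u_E\,dx=\frac{\varphi'_\omega(0)\,u_E(0)}{\omega^2-(E+i0)^2}.$$
The part of $J$ that involves data on $x>0$ is then
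$$
J_+=\rho_0\int\sigma\,[G(\omega)b_\omega^\dagger+G(-\omega)b_\omega]\,d\omega,\qquad G(\omega)=\int\frac{z(E)\,dE}{\omega-E-i0}.
$$
Indeed, $J-J_+$ commutes with every $b_\omega$ and $b_\omega^\dagger$, so it is localized in $x\le0$.

The vanishing moments of $z_0$ imply $|G(\omega)|\le C\ln L\,(1+|\omega|/\omega_1)^{-q-2}$. By Eq. (21), both $\|J_+\Omega\|$ and $\|J_+^\dagger\Omega\|$ are at most $C\omega_1^h\ln L$. Thus $\tilde Y_\tau=(\rho_0\ln L)^{-1/2}(J-J_+)$ satisfies Eq. (31).
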